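\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Optimality of Chebyshev Nodes\\
for One-Bit Sigma-Delta Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-bit Sigma-Delta modulation can represent a bandlimited signal with error
$O(2^{-r\lambda})$, where $\lambda$ is the oversampling ratio. Deift,
G\"unt\"urk and Krahmer reached $r\approx 0.102$ by optimizing over minimally
supported feedback filters. Their main theorem states that the relaxed form of
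this optimization problem has a unique solution, given by scaled zeros of a
Chebyshev polynomial of the second kind. We give a short proof of this theorem.
Lagrange's interpolation formula shows that the Chebyshev configuration is a
local minimizer, and the problem is strictly convex in the logarithms of the
nodes. We also recover their results on integer nodes and on the error decay
rate. Finally, the same convexity answers one of their questions: outside the
parameter values they found, no integer nodes are asymptotically optimal.
\end{abstract}

\section{Introduction}

An analog-to-digital converter first samples a signal and then quantizes the
samples. Suppose that the signal $y$ is bounded and has its frequencies in
$[-\Omega,\Omega]$. It is sampled with step $\tau=1/(2\Omega\lambda)$, where
$\lambda>1$ is the {\em oversampling ratio}. A {\em one-bit} quantizer replaces
the samples $y_n=y(n\tau)$ by signs $q_n=\pm1$. Reconstruction with a low-pass
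kernel $\varphi$ then leaves the error
\[
e_\lambda(t)=y(t)-\tau\sum_{n\in\Z}q_n\varphi(t-n\tau).
\]
Sigma-Delta ($\Sigma\Delta$) modulators choose the signs recursively, so that
$\|e_\lambda\|_\infty$ is small when $\lambda$ is large.

Daubechies and DeVore \cite{DD} built stable one-bit modulators of every order.
G\"unt\"urk \cite{G} obtained the bound $O(2^{-r\lambda})$ with
$r\approx0.076$ by means of minimally supported feedback filters, and Krahmer
\cite{K} raised the exponent to about $0.088$. Deift, G\"unt\"urk and Krahmer
\cite{DGK} then optimized the support of these filters and reached
$r\approx0.102$. Their main theorem \cite[Theorem 4.1]{DGK} solves the
optimization problem exactly when the points of the support, or {\em nodes}, may
be real numbers.

The proof in \cite{DGK} finds a minimizer by compactness and writes its Lagrange
multiplier equations in matrix form. It solves them by a residue calculation, a
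Jordan decomposition and the characterization of Chebyshev polynomials by
equi-oscillation. The constraint is then summed term by term. Krebsbach,
Trauzettel and Calzona \cite{KTC} later met the same problem, and the same
nodes, in quantum error mitigation. The argument outlined in their appendix also
uses the multiplier equations, and checks one identity numerically.

The {\bf main result} of this paper is a proof of this theorem (Theorem
{\bf\ref{main}} below) that needs none of these steps. Let $\eta$ be the
objective and $f$ the constraint function. Interpolating one Chebyshev
polynomial shows that, for an explicit $c>0$, the function $f+c\eta$ has a local
minimum at the claimed nodes. This function is strictly convex in logarithmic
coordinates, so the minimum is global and unique. The values of $\eta$ and $f$
there are read off from the polynomial and its derivative at the origin.

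Both tools have classical antecedents. Testing extrapolation weights against a
Chebyshev polynomial is familiar from the problem of minimizing $f$ over nodes
in a {\em prescribed bounded interval}. That problem was solved by Hoel and
Levine \cite{HL}; see \cite{EFJ} for a recent treatment. Formulas with a
remainder term are tested in a similar way in Landau's problem \cite{S}. The
logarithmic substitution is the basic device of geometric programming
\cite{DPZ}. What we add is the observation that this substitution makes $f$
convex, which carries the Chebyshev bound from a bounded interval to the whole
half-line.

Section \ref{background} recalls how the problem arises. Sections \ref{problem}
and \ref{solution} contain the whole proof of the main theorem. They use only
Lagrange's formula and the textbook facts listed in the Appendix. In Section
\ref{asymp} we deduce the other two principal results of \cite{DGK} (Theorems
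{\bf\ref{integer}} and {\bf\ref{decay}}). The first is obtained in a stronger
form, which settles the question raised after \cite[Theorem 5.5]{DGK}.

\section{Background on $\Sigma\Delta$ modulation}\label{background}

The results quoted in this section are needed only for Theorem \ref{decay}.

\subsection{The greedy rule and its error}

Let $h$ be a filter with finite support in the positive integers. The
{\em greedy} modulator with feedback filter $h$ is the recursion
\begin{equation}\label{greedy}
q_n=\operatorname{sign}\big((h*v)_n+y_n\big),\qquad v_n=(h*v)_n+y_n-q_n,
\end{equation}
where $\operatorname{sign}0$ may be either of $\pm1$. If
\begin{equation}\label{stable}
\|h\|_1+\|y\|_\infty\le2,
\end{equation}
then by induction the bound $|v_n|\le1$ is preserved, and the modulator is
{\em stable}. (For a solution on all of $\Z$, start from the zero state at time
$-N$ and take a pointwise limit along a subsequence.)

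Write $(\Delta v)_n=v_n-v_{n-1}$, and let $\delta^{(n)}$ be the unit impulse at
$n$. If $\delta^{(0)}-h=\Delta^mg$ with $g\in\ell^1$, then $y-q=\Delta^m(g*v)$,
and the standard error estimate \cite{DD,G} applies. It states that for each
$\epsilon>0$ there is a kernel $\varphi$, depending only on $\epsilon$ and
$\Omega$, such that
\begin{equation}\label{error}
\|e_\lambda\|_\infty\le\|\varphi\|_1\,\|g\|_1\,\|v\|_\infty
\left(\frac{\pi(1+\epsilon)}{\lambda}\right)^m
\qquad\text{for }\lambda\ge1+\epsilon.
\end{equation}

\subsection{Minimally supported filters}

We use the following result of G\"unt\"urk \cite{G}. Given positive integers
$n_0<\dots<n_{m-1}$, the filter
\begin{equation}\label{filter}
h=\sum_{j=0}^{m-1}\Big(\prod_{i\ne j}\frac{n_i}{n_i-n_j}\Big)\,\delta^{(n_j)}
\end{equation}
satisfies $\delta^{(0)}-h=\Delta^mg$ for a finitely supported $g$ with
\begin{equation}\label{gnorm}
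\|g\|_1=\frac{n_0n_1\cdots n_{m-1}}{m!}.
\end{equation}
Such filters are called {\em minimally supported}. In view of \eqref{stable} and
\eqref{error}, one wants the least product of nodes compatible with a given
bound on $\|h\|_1$. Shifting all nodes to the left increases neither quantity,
so one takes $n_0=1$.

\section{The relaxed minimization problem}\label{problem}

Fix $m\ge2$ and $\gamma>1$. Let
$D=\{\bx\in\R^{m-1}:1<x_1<\dots<x_{m-1}\}$, and give each $\bx\in D$ the extra
coordinate $x_0=1$. Put
\[
d_j(\bx)=\prod_{\substack{0\le i\le m-1\\ i\ne j}}\frac{x_i}{x_i-x_j},\qquad
f(\bx)=\sum_{j=0}^{m-1}|d_j(\bx)|,\qquad
\eta(\bx)=\prod_{j=0}^{m-1}x_j.
\]
The {\em relaxed problem} is to minimize $\eta$ on $D$ subject to $f\le\gamma$.
Exactly $j$ factors of $d_j$ are negative, so $|d_j|=(-1)^jd_j$.

\begin{lemma}\label{interp}
If $P(s)$ is a polynomial with leading term $c(-s)^m$, then for all $\bx\in D$,
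\[
P(0)=\sum_{j=0}^{m-1}d_j(\bx)P(x_j)+c\,\eta(\bx).
\]
\end{lemma}

\begin{proof}
The polynomial $P(s)-c\prod_{i=0}^{m-1}(x_i-s)$ has degree less than $m$ and
agrees with $P$ at the $m$ nodes. By Lagrange's formula it equals
$\sum_jP(x_j)\prod_{i\ne j}\frac{x_i-s}{x_i-x_j}$. Set $s=0$.
\end{proof}

The coordinates $u_j=\log x_j$ identify $D$ with the open convex cone
$\{0<u_1<\dots<u_{m-1}\}$. Here $u_0=0$.

\begin{lemma}\label{convex}
In the coordinates $u_j$, the functions $\eta$ and $|d_j|$ are convex, and $f$
is strictly convex.
\end{lemma}

\begin{proof}
Clearly $\eta=\exp\sum_ju_j$ is convex. Next,
\begin{equation}\label{psi}
\log|d_j|=\sum_{i\ne j}\psi(u_i-u_j),\qquad\text{where }
\psi(t)=-\log|1-e^{-t}|.
\end{equation}
For $t\ne0$ we have $\psi'(t)=-1/(e^t-1)$ and $\psi''(t)=e^t/(e^t-1)^2>0$. Each
difference $u_i-u_j$ has constant sign on the cone, so $\log|d_j|$ is convex.
Moreover, $\log d_0=\sum_{i\ge1}\psi(u_i)$ is strictly convex. Exponentiation
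preserves both properties, and summing over $j$ gives the claim for $f$.
\end{proof}

\section{Solution of the relaxed problem}\label{solution}

\begin{theorem}[Deift, G\"unt\"urk and Krahmer]\label{main}
Let $m\ge2$ and $\gamma>1$. There is exactly one $\beta>0$ with
\begin{equation}\label{beta}
\frac{\cosh((2m-1)\beta)}{\cosh\beta}=\gamma.
\end{equation}
On each of the subsets $\{f\le\gamma\}$ and $\{f=\gamma\}$ of $D$, the function
$\eta$ has the unique minimizer $\bxi$ given by
\begin{equation}\label{nodes}
\xi_j=1+\frac{1+z_j}{2\sinh^2\beta},\qquad z_j=\cos\frac{(m-j)\pi}{m},
\qquad j=1,\dots,m-1.
\end{equation}
The $z_j$ are the zeros of the Chebyshev polynomial $U_{m-1}$ of the second
kind. The minimum is
\begin{equation}\label{value}
\eta(\bxi)=\frac{\sinh(2m\beta)}{(2\sinh\beta)^{2m-1}\cosh\beta}.
\end{equation}
\end{theorem}

\begin{proof}
By the addition formula, the left side of \eqref{beta} equals
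\begin{equation}\label{addition}
\cosh((2m-2)\beta)+\sinh((2m-2)\beta)\tanh\beta
=\cosh(2m\beta)-\sinh(2m\beta)\tanh\beta.
\end{equation}
The first expression increases strictly from $1$ to $\infty$ on $[0,\infty)$, so
$\beta$ exists and is unique. With $T_m$ the Chebyshev polynomial of the first
kind, let
\[
P(s)=T_m\big(1-2(s-1)\sinh^2\beta\big).
\]
Its leading term is $c(-s)^m$, where $c=\frac12(2\sinh\beta)^{2m}$. Use
\eqref{nodes} also for $j=0$ and $j=m$, so that $1=\xi_0<\xi_1<\dots<\xi_m$. The
argument of $T_m$ equals $\cos(j\pi/m)$ at $s=\xi_j$. Hence
\begin{equation}\label{P}
|P|\le1\ \text{ on }[1,\xi_m],\qquad P(\xi_j)=(-1)^j,\qquad
P'(s)=-mc\prod_{j=1}^{m-1}(\xi_j-s).
\end{equation}

{\em Local minimality.} The condition $x_{m-1}<\xi_m$ defines a neighborhood of
$\bxi$ in $D$. In it, all $|P(x_j)|$ are at most $1$, so Lemma \ref{interp}
gives
\[
P(0)\le f(\bx)+c\,\eta(\bx).
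\]
Equality holds at $\bxi$, because $d_j(\bxi)P(\xi_j)=|d_j(\bxi)|$. Thus $\bxi$
is a local minimizer of $f+c\eta$.

{\em Global minimality.} By Lemma \ref{convex}, $f+c\eta$ is strictly convex in
logarithmic coordinates. A local minimizer of a strictly convex function is its
only global minimizer, so
\begin{equation}\label{key}
f(\bx)+c\,\eta(\bx)>f(\bxi)+c\,\eta(\bxi)=P(0)
\qquad\text{for all }\bx\in D\setminus\{\bxi\}.
\end{equation}

{\em The values at $\bxi$.} At $s=0$ the argument of $T_m$ is $\cosh(2\beta)$,
so $P(0)=\cosh(2m\beta)$. The last identity in \eqref{P} gives
\begin{equation}\label{ceta}
c\,\eta(\bxi)=-\frac{P'(0)}{m}
=2\sinh^2\beta\,\frac{\sinh(2m\beta)}{\sinh(2\beta)}
=\sinh(2m\beta)\tanh\beta,
\end{equation}
which is \eqref{value}. Then $f(\bxi)=P(0)-c\,\eta(\bxi)=\gamma$ by
\eqref{addition}. Finally, if $\bx\ne\bxi$ and $f(\bx)\le\gamma$, then
\eqref{key} yields $\eta(\bx)>\eta(\bxi)$.
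\end{proof}

\section{Asymptotics and the discrete problem}\label{asymp}

We now fix $\gamma$ and let $m\to\infty$. The dependence of $\beta$, $c$ and
$\bxi$ on $m$ is left implicit. The definitions, the comparison sequence $w_j$
and the rounding rule \eqref{round} are those of \cite{DGK}. The arguments are
condensed versions of the ones given there, except for the second half of
Theorem \ref{integer}, which rests on Lemma \ref{convex}. Put
\[
\alpha=\cosh^{-1}\gamma,\qquad \sigma=\pi^2/\alpha^2,\qquad w_j=1+\sigma j^2.
\]

\begin{definition}
A vector $\bk\in D$ is {\em subordinate} to $\bxi$ if $k_j/\xi_j$ is
nondecreasing for $0\le j\le m-1$. Integer vectors $\bk=\bk^{(m)}\in D$, one for
each $m\ge2$, are {\em asymptotically optimal} if $f(\bk)\le\gamma$ and
$(\eta(\bk)/\eta(\bxi))^{1/m}\to1$.
\end{definition}

Passing from $\bxi$ to a subordinate vector $\bk$ decreases none of the
distances $|u_i-u_j|$. On each half-line, $\psi(t)$ decreases as $|t|$ grows.
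So \eqref{psi} shows that $f(\bk)\le f(\bxi)=\gamma$.

\begin{proposition}\label{limits}
\begin{enumerate}
\item[\rm(a)] We have $c\,\eta(\bxi)=O(1/m)$ and
$\eta(\bxi)^{1/m}/m^2\to\sigma/\pi^2$.
\item[\rm(b)] For each fixed $j$, $\xi_j\to w_j$. There is an $A=A(\gamma)>0$
such that $\xi_j\ge j^2/A$ for all $m$ and all $j<m$.
\item[\rm(c)] The vector $(w_1,\dots,w_{m-1})$ is subordinate to $\bxi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{addition}, $(2m-2)\beta\le\alpha\le2m\beta$. Hence $2m\beta$ and
$2m\sinh\beta$ are at least $\alpha$ and tend to $\alpha$. Now \eqref{ceta}
gives $mc\,\eta(\bxi)\to\frac12\alpha\sinh\alpha>0$, while
$m^2c^{1/m}\to\alpha^2$. This proves (a).

For $1\le j<m$, rewrite \eqref{nodes} as
\[
\xi_j=1+\theta_j\sigma j^2,\qquad
\theta_j=\left(\frac{\alpha}{2m\sinh\beta}\right)^2
\left(\frac{\sin(j\pi/2m)}{j\pi/2m}\right)^2.
\]
The function $(\sin t)/t$ decreases from $1$ to $2/\pi$ on $[0,\pi/2]$. So
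$\theta_j\to1$ for fixed $j$, and the $\theta_j$ have a positive lower bound
independent of $j$ and $m$. This proves (b). Also, $\theta_j$ is at most $1$ and
decreases in $j$. Therefore $1-\xi_j/w_j=(1-\theta_j)(1-1/w_j)$ is nonnegative
and nondecreasing, which proves (c).
\end{proof}

Define the integer vector $\bn=\bn^{(m)}\in D$ by
\begin{equation}\label{round}
n_0=1,\qquad n_j=\lceil n_{j-1}\xi_j/\xi_{j-1}\rceil,\qquad j=1,\dots,m-1.
\end{equation}

\begin{theorem}\label{integer}
If $\sigma$ is an integer, the vectors $\bn^{(m)}$ are subordinate to $\bxi$ and
asymptotically optimal. If $\sigma$ is not an integer, there is no
asymptotically optimal sequence of integer vectors.
\end{theorem}

In \cite[Theorem 5.5]{DGK} the second assertion is proved for subordinate
vectors only.

\begin{proof}
Let $\sigma$ be an integer. By \eqref{round},
\begin{equation}\label{steps}
0\le\frac{n_j}{\xi_j}-\frac{n_{j-1}}{\xi_{j-1}}\le\frac1{\xi_j}\le\frac{A}{j^2}.
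\end{equation}
In particular $\bn$ is subordinate to $\bxi$, so $f(\bn)\le\gamma$. By
induction, $n_j\le w_j$. Indeed, if $n_{j-1}\le w_{j-1}$, then
$n_{j-1}\xi_j/\xi_{j-1}\le w_j$ by Proposition \ref{limits}(c), and $w_j$ is an
integer. For $1\le J<m$, summing \eqref{steps} over $j>J$ now gives
\[
1\le\left(\frac{\eta(\bn)}{\eta(\bxi)}\right)^{1/m}
\le\frac{n_{m-1}}{\xi_{m-1}}\le\frac{w_J}{\xi_J}+\frac AJ.
\]
Letting first $m\to\infty$ and then $J\to\infty$ proves the first assertion.

Now let $\sigma$ be noninteger, and suppose that the vectors $\bk$ are
asymptotically optimal. Let $\bu$ and $\bu^*$ be the logarithmic coordinates of
$\bk$ and $\bxi$. For a smooth function $G$ of these coordinates, write
\[
R[G]=G(\bu)-G(\bu^*)-\nabla G(\bu^*)\cdot(\bu-\bu^*).
\]
This is linear in $G$, and nonnegative when $G$ is convex. By \eqref{key},
$\bu^*$ is a critical point of $f+c\eta$, so
$\nabla f(\bu^*)=-c\,\eta(\bxi)(1,\dots,1)$. With Proposition \ref{limits}(a) we
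obtain
\begin{equation}\label{small}
R[f]=f(\bk)-\gamma+c\,\eta(\bxi)\log\frac{\eta(\bk)}{\eta(\bxi)}
\le O(1/m)\cdot o(m)=o(1).
\end{equation}
For a lower bound we use, in turn, the convexity of the $|d_j|$, the inequality
$e^s-e^t\ge e^t(s-t)$, and \eqref{psi} together with $d_0\ge1$:
\[
R[f]\ge R[d_0]\ge d_0(\bxi)\,R[\log d_0]\ge R[\psi(u_1)]
=\int_{u_1^*}^{u_1}(u_1-t)\,\psi''(t)\,dt.
\]
Since $k_1$ is an integer and $\xi_1\to1+\sigma\notin\Z$, there is an $a>0$ with
$|u_1-u_1^*|\ge a$ for all large $m$. Also $u_1^*\le\log(1+\sigma)$, and
$\psi''$ decreases on $(0,\infty)$. The range $|t-u_1^*|\le a$ therefore
contributes at least $\frac12a^2\psi''(\log(1+\sigma)+a)>0$ to the integral, and
the rest contributes a nonnegative amount. This contradicts \eqref{small}.
\end{proof}

\subsection*{The exponential error decay rate}

\begin{theorem}[{\cite[Theorem 5.6]{DGK}}]\label{decay}
Let $1<\gamma<2$ be such that $\sigma$ is an integer, and let $h^{(m)}$ be the
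filter \eqref{filter} with nodes \eqref{round}. For every $m\ge2$, the modulator
\eqref{greedy} with this filter is stable for all inputs with
$\|y\|_\infty\le2-\gamma$. Moreover, for each
\[
0<r<r_0:=\frac{\pi}{e^2\sigma\ln2}
\]
there are a kernel $\varphi$, a choice of order $m=m(\lambda)$ and a constant
$C$ such that $\|e_\lambda\|_\infty\le C\,2^{-r\lambda}$ for all such signals.
\end{theorem}

\begin{proof}
Since $\|h^{(m)}\|_1=f(\bn)\le\gamma$, condition \eqref{stable} holds and
$\|v\|_\infty\le1$. Choose $\epsilon>0$ with $(1+\epsilon)r<r_0$, take the
corresponding kernel, and set $m=\max(2,\lfloor r\lambda\ln2\rfloor)$. By
\eqref{error}, \eqref{gnorm} and $m!\ge(m/e)^m$,
\[
\|e_\lambda\|_\infty\le\|\varphi\|_1B_\lambda^m,\qquad
B_\lambda=e\pi(1+\epsilon)\,\frac{\eta(\bn)^{1/m}}{m^2}\,\frac m\lambda.
\]
Theorem \ref{integer} and Proposition \ref{limits}(a) show that
$B_\lambda\to(1+\epsilon)r/(er_0)<1/e$ as $\lambda\to\infty$. For large
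$\lambda$ we therefore have $B_\lambda^m\le e^{-m}\le e\,2^{-r\lambda}$. The
remaining bounded range of $\lambda\ge1+\epsilon$ is covered by enlarging $C$.
\end{proof}

{\em Remark:} The choice $\sigma=6$ gives
$\gamma=\cosh(\pi/\sqrt6)\approx1.942$ and $r_0\approx0.102$. For a symmetric
alphabet of $L$ levels with spacing $2$, one rounds to the nearest level in
\eqref{greedy}, and the right side of \eqref{stable} becomes $L$. The same proof
then applies for $1<\gamma<L$ and $\|y\|_\infty\le L-\gamma$.

\appendix
\section{The facts used about Chebyshev polynomials}

Let $T_0=1$, $T_1(z)=z$ and $T_{m+1}(z)=2zT_m(z)-T_{m-1}(z)$. By induction,
$T_m$ has leading term $2^{m-1}z^m$ for $m\ge1$, and
\[
T_m(\cos t)=\cos(mt),\qquad T_m(\cosh t)=\cosh(mt).
\]
In particular, $|T_m|\le1$ on $[-1,1]$ and $T_m(\cos(j\pi/m))=(-1)^j$.
Differentiation gives
\[
T_m'(\cos t)=m\,\frac{\sin(mt)}{\sin t},\qquad
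T_m'(\cosh t)=m\,\frac{\sinh(mt)}{\sinh t}.
\]
Hence the $m-1$ zeros of $U_{m-1}=T_m'/m$ are $\cos(j\pi/m)$, $j=1,\dots,m-1$.

\end{document}
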